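\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}[section]
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title{The second eigenvalue of some normal Cayley graphs:\\ a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Let $n\geq 7$, let $T$ be a union of conjugacy classes of $S_n$ whose elements move at most five points, and let $T_k$ consist of the elements of $T$ that move each of $1,\ldots,k$. Huang, Huang and Cioab\u{a} found the second eigenvalue of $\Cay(S_n,T_k)$ for $41$ of the $56$ generating sets $T$, by a double induction whose initial cases were checked by computer. We give a short proof of their theorem which needs no computer (see Theorem \ref{main}). It treats one conjugacy class at a time and averages over point stabilizers, so that $k$ stays fixed throughout the induction. The same proof covers the other $15$ sets.

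\begin{flushleft}
\textbf{Keywords:} Second eigenvalue; Normal Cayley graph; Symmetric group.

\textbf{AMS Classification:} 05C50, 20C30
\end{flushleft}

\section{Introduction}\label{s-1}

For a graph $G$, we write $\lambda_1(G)\geq\lambda_2(G)\geq\cdots$ for its adjacency eigenvalues, repeated according to multiplicity, and we use the same notation for symmetric matrices. Given a finite group $\Gamma$ and an inverse-closed set $T\subseteq\Gamma\setminus\{e\}$, the \emph{Cayley graph} $\Cay(\Gamma,T)$ joins each $\gamma\in\Gamma$ to the elements $\tau\gamma$ with $\tau\in T$. It is \emph{normal} when $T$ is a union of conjugacy classes. If $\Gamma$ acts on $[n]=\{1,\ldots,n\}$, we denote by $T_k$ the set of elements of $T$ that move every point of $[k]$. Thus $T_0=T$.

Aldous' conjecture, proved by Caputo, Liggett and Richthammer \cite{CLR}, says that for a set of transpositions the second eigenvalue of the Cayley graph of $S_n$ already occurs in the action on $[n]$. The set of all transpositions and the star had been treated earlier in \cite{DS} and \cite{FOW}. Huang, Huang and Cioab\u{a} \cite[Theorem 4.1]{HHC} proved the corresponding statement for $\Cay(S_n,T_k)$, where $n\geq7$ and $T$ is one of $41$ unions of classes moving at most five points. Extending a method of Chung and Tobin \cite{CT}, they split $T_k$ into $T_{k+1}$ and a subset of a point stabilizer, and used induction on both $n$ and $k$. The induction starts from a computer calculation of the second eigenvalues of graphs on $5040$ vertices, one for each $T$ and $k$.

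Several related results have appeared since. For $k=0$ and sufficiently large $n$, Parzanchevski and Puder \cite{PP} showed that, on a class with at least two fixed points, the standard character has the largest normalized value among the nonlinear irreducible characters. Lv and Zhou \cite{LZ} deduced that, for unions of such classes, the second eigenvalue comes from the standard or the sign representation. These results rest on asymptotic character bounds and do not reach $n=7$. For cycles, Li, Xia and Zhou treated $k=0$ in \cite{LXZ1}, and treated $k\geq1$ for a single cycle length in \cite{LXZ2}, settling a conjecture of Siemons and Zalesski \cite{SZ}. The proof in \cite{LXZ2} again uses the recursion of \cite{HHC}.

In this paper we cover $T_k$ evenly by point stabilizers instead of splitting it. For a single class, this shows that the second eigenvalue divided by the degree can increase with $n$ only by taking the value predicted by the action on $[n]$ (Theorem \ref{average}). It then suffices to look at each of six cycle types in one small group for each $k$, and this is done by hand (Lemma \ref{base}). The resulting bounds add over classes, and only the sign representation is left to compare. We obtain the whole of \cite[Theorem 4.1]{HHC}, together with an answer to \cite[Problem 4.1]{HHC} on the remaining $15$ families. We use only Frobenius reciprocity, the decomposition of the regular representation, and a few character values of groups of degree at most seven.

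Averaging over a deleted point is not a new idea. It drives the spectral gap induction of Carlen, Carvalho and Loss \cite{CCL}. The case $k=0$ of Theorem \ref{average} is essentially the branching rule induction of \cite[Section 2.1]{PP}, and in \cite[Section 3]{LXZ2} the $(n-1)$-cycles are grouped by their fixed point. Our contribution is to use it for every $k$ in place of the double recursion, and to prove the initial cases. For completeness, we also give short forms of the proofs of the two general theorems of \cite{HHC} (Corollary \ref{split} and Theorem \ref{reduction}). Neither is needed for the main result.

\section{Main tools}\label{s-2}

Throughout, connection sets are inverse-closed and avoid $e$, and representations are complex and unitary. For a connection set $R\subseteq\Gamma$, put
\[
M_R=\sum_{\tau\in R}\tau,\qquad \lambda_2(\Gamma,R)=\lambda_2(\Cay(\Gamma,R)).
\]
The element $M_R$ acts as a Hermitian operator on each representation $V$. We write ``$M_R\leq t$ on $V$'' if all its eigenvalues there are at most $t$. Such inequalities may be added.

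On the regular representation, $M_R$ is the adjacency matrix of $\Cay(\Gamma,R)$. This representation contains every irreducible one, and it contains the trivial one exactly once, with eigenvalue $|R|$. Hence
\begin{equation}\label{regular}
\lambda_2(\Gamma,R)=\max\{\text{eigenvalues of $M_R$ on nontrivial irreducible representations}\}.
\end{equation}
If $R$ is closed under conjugation, then by Schur's lemma $M_R$ acts on the irreducible representation with character $\chi$ as the scalar $\sum_{\tau\in R}\chi(\tau)/\chi(e)$.

Let $\Gamma$ act transitively on $[n]$, on the left. Write $\Gamma_{x,y}=\{\gamma\mid\gamma(x)=y\}$ and $\Gamma_x=\Gamma_{x,x}$. Let $B_R$ be the matrix of $M_R$ on the permutation module $\CC^n$, with basis $e_1,\ldots,e_n$. It is symmetric, and its $(y,x)$-entry is $|R\cap\Gamma_{x,y}|$. The nontrivial constituents of $\CC^n$ make up the subspace of vectors with sum zero, and $\lambda_2(B_R)$ is the largest eigenvalue on that subspace. The other irreducible representations are controlled by the following lemma, a form of the observation behind \cite[Theorem 2.6]{HHC}.

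\begin{lem}\label{stab}
Let $V$ be an irreducible representation of $\Gamma$ that does not occur in $\CC^n$. Then $\Gamma_x$ fixes no nonzero vector of $V$, and $M_R\leq\lambda_2(\Gamma_x,R)$ on $V$ for every connection set $R\subseteq\Gamma_x$.
\end{lem}
\begin{proof}
The module $\CC^n$ is induced from the trivial representation of $\Gamma_x$, so the first assertion is Frobenius reciprocity. The second follows by applying \eqref{regular} to $\Gamma_x$.
\end{proof}

\begin{cor}[{\cite[Theorem 2.6]{HHC}}]\label{split}
The left cosets of any $\Gamma_x$ form an equitable partition of $\Cay(\Gamma,T)$ with quotient matrix $B_T$. Every eigenvalue $\lambda$ of $\Cay(\Gamma,T)$ that is not an eigenvalue of $B_T$ satisfies
$\lambda\leq\lambda_2(\Gamma_x,T\cap\Gamma_x)+\lambda_2(\Gamma,T\setminus\Gamma_x)$ for all $x\in[n]$.
\end{cor}
\begin{proof}
The cosets are the sets $\Gamma_{x,y}$, and a vertex of $\Gamma_{x,y}$ has $|T\cap\Gamma_{y,z}|$ neighbors in $\Gamma_{x,z}$. The eigenvalue $\lambda$ belongs to an irreducible representation not occurring in $\CC^n$. On it, bound $M_{T\cap\Gamma_x}$ by Lemma \ref{stab} and $M_{T\setminus\Gamma_x}$ by \eqref{regular}, and add.
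\end{proof}

Next we identify the expected value of the second eigenvalue. For $0\leq k\leq n-2$, set
\[
\theta_k(T)=|T_k\cap\Gamma_{k+1}|-|T_k\cap\Gamma_{k+2,k+1}|.
\]
This quantity is additive over disjoint unions. The following is \cite[Lemma 3.2]{HHC}, with a shorter proof.

\begin{lem}\label{quotient}
If $\Gamma$ is $(k+2)$-transitive and $T$ is closed under conjugation, then $\lambda_2(B_{T_k})=\theta_k(T)$. For distinct $p,q>k$, the vector $e_p-e_q$ is an eigenvector for this eigenvalue.
\end{lem}
\begin{proof}
For $0\leq j\leq k$, let $w_j$ count the elements of $T$ that send $x$ to $y\neq x$ and move $j$ further prescribed points. By conjugation, $w_j$ does not depend on the points chosen, and clearly $w_0\geq\cdots\geq w_k$. Then $|T_k|I-B_{T_k}$ is the Laplacian of the complete graph on $[n]$ with edge weight $w_{k-2}$ inside $[k]$, weight $w_{k-1}$ between $[k]$ and its complement, and weight $w_k$ inside the complement.

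The vectors with sum zero are spanned by those supported in $[k]$, those constant on both parts, and those supported outside $[k]$. The Laplacian acts on these three subspaces by the scalars
\[
kw_{k-2}+(n-k)w_{k-1},\qquad nw_{k-1},\qquad kw_{k-1}+(n-k)w_k.
\]
(The first subspace is absent if $k\leq1$. If $k=0$, so is the second, and the last scalar is $nw_0$.) The last scalar is the smallest, so $e_p-e_q$ belongs to $\lambda_2(B_{T_k})$. Finally, coordinate $k+1$ of $B_{T_k}(e_{k+1}-e_{k+2})$ equals $\theta_k(T)$.
\end{proof}

\section{Normal Cayley graphs}\label{s-3}

Fix a cycle type that moves $s\geq2$ points. For $n\geq s$, let $C=C(n)$ be the corresponding class of $S_n$, and put $c=|C(s)|$. With binomial coefficients of negative lower index equal to zero, we have
\begin{equation}\label{counts}
|C_k|=c\binom{n-k}{s-k},\qquad \theta_k(C)=|C_k|-|C_{k+1}|-\frac{|C_{k+2}|}{s-1}.
\end{equation}
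For the last term, note that an element of $C_k$ sending $k+2$ to $k+1$ lies in $C_{k+2}$. Among the elements of $C_{k+2}$ with a given support, each of the $s-1$ possible images of $k+2$ occurs equally often.

For $0\leq k<s<n$, it follows that
\begin{equation}\label{rho}
\rho_k(n):=\frac{\theta_k(C)}{|C_k|}=1-\frac{s-k}{n-k}\left(1+\frac1{s-1}\cdot\frac{s-k-1}{n-k-1}\right).
\end{equation}
The fractions $\frac{s-k}{n-k}$ and $\frac{s-k-1}{n-k-1}$ are nonnegative and nonincreasing in $n$ and in $k$. Thus \emph{$\rho_k(n)$ is nondecreasing in both $n$ and $k$}.

Let $H_n=S_n$ if the cycle type is odd, and $H_n=A_n$ if it is even. For $0\leq k<s\leq n$, define
\[
\mu_k(n)=\frac{\lambda_2(H_n,C_k(n))}{|C_k(n)|}.
\]
The next theorem is the key step of the paper.

\begin{thm}\label{average}
If $0\leq k<s\leq n_0\leq n$ and $n>s$, then $\mu_k(n)\leq\max\{\rho_k(n),\mu_k(n_0)\}$.
\end{thm}
\begin{proof}
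Since $\rho_k$ is nondecreasing, it is enough to treat $n_0=n-1$ and iterate. The group $\Gamma=H_n$ is transitive on $[n]$. Let $V$ be a nontrivial irreducible representation of it. If $V$ occurs in $\CC^n$, then $M_{C_k}\leq\rho_k(n)|C_k|$ on $V$, by Lemma \ref{quotient} applied to $S_n$.

Suppose that $V$ does not occur in $\CC^n$. Every element of $C_k$ has exactly $n-s$ fixed points, all of them outside $[k]$. Hence
\[
(n-s)M_{C_k}=\sum_{x=k+1}^nM_{C_k\cap\Gamma_x}.
\]
For $x>k$, interchanging the labels $x$ and $n$ turns the pair $(\Gamma_x,C_k\cap\Gamma_x)$ into $(H_{n-1},C_k(n-1))$. So Lemma \ref{stab} gives, on $V$,
\[
(n-s)M_{C_k}\leq\mu_k(n-1)\sum_{x=k+1}^n|C_k\cap\Gamma_x|=\mu_k(n-1)(n-s)|C_k|.
\]
The result now follows from \eqref{regular}.
\end{proof}

We close this section with the reduction theorem of \cite{HHC} for arbitrary highly transitive groups. The proof is theirs with the recursion in $k$ carried out in one step. It is not used later.

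\begin{thm}[{\cite[Theorem 3.5]{HHC}}]\label{reduction}
Let $\Gamma$ be $(m+a)$-transitive on $[n]$, where $a\geq1$. Let $T$ be closed under conjugation, with each element moving at most $m$ points. Let $\Gamma^{(i)}$ be the pointwise stabilizer of the last $i$ points, acting on $[n-i]$. If
\[
\lambda_2(\Gamma^{(i)},T_k\cap\Gamma^{(i)})=\lambda_2(B_{T_k\cap\Gamma^{(i)}})\qquad(0\leq k<m)
\]
holds for $i=a-1$, then it holds for $i=0$, and $\lambda_2(\Gamma,T_k)=\theta_k(T)$ for $0\leq k<m$.
\end{thm}
\begin{proof}
For $i\leq a-2$ the group $\Gamma^{(i)}$ is $(m+2)$-transitive, so by induction and Lemma \ref{quotient} we may assume $a=2$. The set $T_k$ is the disjoint union of $T_m$ and the sets $R_j=T_{j-1}\cap\Gamma_j$, $k<j\leq m$. Put $\ell_j=\lambda_2(\Gamma_j,R_j)$ and $v=e_{m+1}-e_{m+2}$.

An element of $\Gamma$ fixing $1,\ldots,j-1$ and sending $n$ to $j$ conjugates $(\Gamma_n,T_{j-1}\cap\Gamma_n)$ to $(\Gamma_j,R_j)$. So the hypothesis and Lemma \ref{quotient} for $\Gamma_n$ give $M_{R_j}v=\ell_jv$. Every element of $T_m$ fixes $v$. Hence Lemma \ref{quotient} for $\Gamma$ gives $\lambda_2(B_{T_k})=\theta_k(T)=|T_m|+\sum_j\ell_j$. By Lemma \ref{stab}, the same sum bounds $M_{T_k}$ on every irreducible representation not occurring in $\CC^n$.
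\end{proof}

\section{The second eigenvalues of normal Cayley graphs of symmetric groups}\label{s-4}

We number the nontrivial classes of $S_n$ that move at most five points as in \cite{HHC}.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
class & $C^{(1)}$ & $C^{(2)}$ & $C^{(3)}$ & $C^{(4)}$ & $C^{(5)}$ & $C^{(6)}$\\
\midrule
cycle type & $(2)$ & $(3)$ & $(2,2)$ & $(4)$ & $(3,2)$ & $(5)$\\
$s_i$ & $2$ & $3$ & $4$ & $4$ & $5$ & $5$\\
$c_i$ & $1$ & $2$ & $3$ & $6$ & $20$ & $24$\\
sign $\varepsilon_i$ & $-1$ & $1$ & $1$ & $-1$ & $-1$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
We use the following entries of the classical character tables (see \cite{JK,JL}).
\begin{enumerate}
\item[(a)] The nontrivial irreducible characters of $S_4$ have degrees $1,2,3,3$ and values $-1,0,-1,1$ on a $4$-cycle.
\item[(b)] Those of $A_5$ have degrees $3,3,4,5$, values $-1,-1,0,1$ on type $(2,2)$, and mean values $\frac12,\frac12,-1,0$ on the $5$-cycles.
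\item[(c)] For $n=5,6,7$, the irreducible characters of $S_n$ take only the values $0,\pm1$ on type $(3,2)$, and the nonlinear ones have degree at least $n-1$. For $n=7$ the nonlinear ones have degree at least $14$, except for the standard character and its product with the sign.
\end{enumerate}

\begin{lem}\label{base}
For each of the six cycle types and each $0\leq k<s$, there is an $n_0$ with $s\leq n_0\leq7$ and $\mu_k(n_0)\leq\rho_k(7)$.
\end{lem}
\begin{proof}
\emph{Cycles.} Take $n_0=s$. Then $C_k(s)$ is the whole class, and for $s=2,3,4,5$ the characters of $S_2$, $A_3$, $S_4$, $A_5$ give $\mu_k(s)=-1,-\frac12,\frac13,\frac16$. In each case this is at most $\frac{6-s}{6}=\rho_0(7)\leq\rho_k(7)$.

\smallskip
\emph{Type $(3,2)$.} By \eqref{rho}, $\rho_k(7)=\frac16,\frac7{30},\frac{13}{40}$ for $k=0,1,2$. By (c), we have $\mu_k(5)\leq\frac14<\rho_2(7)$, which settles $k\geq2$, and $\mu_0(7)\leq\frac16$, which settles $k=0$.

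For $k=1$, take $\Gamma=S_7$ and write $M_{C_1}=M_C-M_{C\cap\Gamma_1}$. Here $|C|=420$ and $|C\cap\Gamma_1|=120$, so we need $M_{C_1}\leq\frac7{30}\cdot300=70$ on each nontrivial irreducible $V$. This is clear for the sign, and it is Lemma \ref{quotient} for the standard representation. On the product of these two, $M_C=-70$, so $M_{C_1}\leq-70+120$. For any other $V$, Lemma \ref{stab} applied to $V$ and $V\otimes\sgn$ shows that the restriction of $V$ to $\Gamma_1\cong S_6$ has no linear constituent. Then (c) gives $M_{C_1}\leq\frac{420}{14}+\frac{120}{5}=54$.

\smallskip
\emph{Type $(2,2)$.} Here $\rho_k(7)=\frac13,\frac{13}{30},\frac{17}{30},\frac34$ for $k=0,1,2,3$. Take $n_0=5$ and a nontrivial irreducible representation of $A_5$. For $x\in[5]$, let $K_x$ be the Klein four-group fixing $x$, and let $P_x=\frac14\sum_{\tau\in K_x}\tau$ be the orthogonal projection onto its fixed vectors. Then
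\[
M_{C_k}=\sum_{x=k+1}^5(4P_x-1),\qquad |C_k|=3(5-k).
\]
By (b) we have $M_C\leq3$, that is, $P_1+\cdots+P_5\leq2$. Since projections are positive semidefinite, $M_{C_k}\leq8-(5-k)$. Thus $\mu_k(5)\leq\frac15,\frac13,\frac59$ for $k=0,1,2$, as required.

For $k=3$, note that $K_5$ permutes $P_1,\ldots,P_4$ transitively by conjugation, and that $\tau P_5=P_5\tau=P_5$ for $\tau\in K_5$. So $P_5P_xP_5$ is the same for all $x\leq4$. Multiplying $P_1+\cdots+P_5\leq2$ by $P_5$ on both sides gives $P_5P_4P_5\leq\frac14P_5$, and hence $\|P_4P_5\|\leq\frac12$. For $u$ and $v$ in the ranges of $P_4$ and $P_5$ we therefore have
\[
\|u+v\|^2\leq\|u\|^2+\|v\|^2+\|u\|\|v\|\leq\tfrac32\left(\|u\|^2+\|v\|^2\right).
\]
The map $L(u,v)=u+v$ satisfies $LL^*=P_4+P_5$, so $P_4+P_5\leq\frac32$. Thus $M_{C_3}\leq4$ and $\mu_3(5)\leq\frac23<\frac34$.
\end{proof}

Call a set $\mathcal I\subseteq\{1,\ldots,6\}$ \emph{admissible} if one of the following holds:
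\[
\mathcal I=\{1\}\text{ or }\{1,2\};\qquad 4\in\mathcal I\text{ and }5,6\notin\mathcal I;\qquad 5\in\mathcal I\text{ and }\mathcal I\neq\{2,3,5,6\}.
\]
These $2+8+31=41$ sets are exactly the ones in \cite[Theorem 4.1]{HHC}. That theorem is part (ii) of our main result, and formula \eqref{formula} replaces the list of second eigenvalues in \cite[Table 2]{HHC}.

\begin{thm}\label{main}
Let $n\geq7$ and $T=\bigcup_{i\in\mathcal I}C^{(i)}$, where $\emptyset\neq\mathcal I\subseteq\{1,\ldots,6\}$. Let $m=\max_{i\in\mathcal I}s_i$, let $0\leq k<m$, and put $G_k=\Cay(S_n,T_k)$. Then:
\begin{enumerate}
\item[\rm(i)] $\lambda_2(G_k)=\max\{\theta_k(T),\ \sum_{\tau\in T_k}\sgn(\tau)\}$, where
\begin{equation}\label{formula}
\theta_k(T)=\sum_{i\in\mathcal I}c_i\left[\binom{n-k-1}{s_i-k}-\frac1{s_i-1}\binom{n-k-2}{s_i-k-2}\right].
\end{equation}
\item[\rm(ii)] If $\mathcal I$ is admissible, then $G_k$ is connected and
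\[
\lambda_2(G_k)=\lambda_2(B_{T_k})=|T_k\cap(S_n)_{k+1}|-|T_k\cap(S_n)_{k+2,k+1}|.
\]
\end{enumerate}
\end{thm}
\begin{proof}
(i) Formula \eqref{formula} follows from \eqref{counts}. Let $V$ be an irreducible representation of $S_n$ of dimension greater than one, and let $C$ be one of the six classes. We claim that $M_{C_k}\leq\theta_k(C)$ on $V$.

If $k\geq s$, then $\theta_k(C)=|C_k|$ and the claim is trivial. If $k<s$, then Theorem \ref{average} and Lemma \ref{base} give $\mu_k(n)\leq\rho_k(n)$. The vectors of $V$ fixed by $A_n$ form a subrepresentation, which must be zero because $S_n/A_n$ is abelian. So $V$ restricts to a sum of nontrivial irreducible representations of $H_n$, and the claim follows from \eqref{regular}.

Summing over the classes in $T$, we get $M_{T_k}\leq\theta_k(T)$ on $V$. By Lemma \ref{quotient}, the value $\theta_k(T)$ is attained on the standard representation. The only nontrivial representation left is the sign, and (i) follows from \eqref{regular}.

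(ii) Put
\[
\delta_k^{(i)}(n)=(1-\varepsilon_i)|C_k^{(i)}|-|C_{k+1}^{(i)}|-\frac{|C_{k+2}^{(i)}|}{s_i-1},\qquad
\delta_k(n)=\sum_{i\in\mathcal I}\delta_k^{(i)}(n).
\]
By \eqref{counts}, $\delta_k(n)=\theta_k(T)-\sum_{\tau\in T_k}\sgn(\tau)$, so we must show that $\delta_k(n)\geq0$. We have $\delta_6(n)=0$, and Pascal's rule gives
\[
\delta_k(n)=\delta_k(n-1)+\delta_{k+1}(n)\qquad(n\geq8,\ 0\leq k\leq5).
\]
It therefore suffices to take $n=7$ and $0\leq k\leq5$. Substituting $|C_k^{(i)}|=c_i\binom{7-k}{s_i-k}$ gives the following values of $\delta_k^{(i)}(7)$.
\begin{center}
\begin{tabular}{crrrrrr}
\toprule
$k$ & $i=1$ & $i=2$ & $i=3$ & $i=4$ & $i=5$ & $i=6$\\
\midrule
$0$ & $35$ & $-35$ & $-70$ & $280$ & $490$ & $-420$\\
$1$ & $11$ & $-11$ & $-34$ & $172$ & $370$ & $-276$\\
$2$ & $2$ & $-2$ & $-13$ & $94$ & $265$ & $-162$\\
$3$ & $0$ & $0$ & $-3$ & $42$ & $175$ & $-78$\\
$4$ & $0$ & $0$ & $0$ & $12$ & $100$ & $-24$\\
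$5$ & $0$ & $0$ & $0$ & $0$ & $40$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
Column $1$ is nonnegative and cancels column $2$, and column $4$ outweighs columns $2$ and $3$ together. This settles the first two kinds of admissible set. Among the sets containing $5$, the smallest sum in every row is given by $\{2,3,5,6\}$. That sum is positive for $k\geq1$. For $k=0$ it is $-35$, and adding or removing any index other than $5$ raises it by at least $35$. This settles the third kind.

Hence $\lambda_2(G_k)=\theta_k(T)=\lambda_2(B_{T_k})$. Finally, $|T_k|-\theta_k(T)\geq|T_{k+1}|>0$ because $k<m$, so $G_k$ is connected.
\end{proof}

The other $15$ sets $\mathcal I$ for which $T$ generates $S_n$ are $\{1,3\}$, $\{1,2,3\}$, $\{2,3,5,6\}$, and the twelve sets that contain $6$, omit $5$ and meet $\{1,4\}$. For these, \cite[Problem 4.1]{HHC} asks for $\lambda_2(G_0)$. For sufficiently large $n$ the answer also follows from \cite{LZ}.

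\begin{cor}
Let $n\geq7$ and let $\mathcal I$ be one of these $15$ sets. Then $\lambda_2(G_0)=\sum_{\tau\in T}\sgn(\tau)>\theta_0(T)$, unless $\mathcal I=\{2,3,5,6\}$ and $n\geq8$, in which case $\lambda_2(G_0)=\theta_0(T)$.
\end{cor}
\begin{proof}
For $i=1,\ldots,6$, the numbers $\delta_0^{(i)}(n)/(n(n-2))$ are
\[
1,\quad-1,\quad-\tfrac{n-3}2,\quad\tfrac{(n-3)^2}2,\quad\tfrac{(n-3)(n-4)(2n-7)}6,\quad-(n-3)(n-4).
\]
Their sum over $\mathcal I$ is at most $1-\frac{n-3}2<0$ for $\{1,3\}$ and $\{1,2,3\}$, and at most $1-\frac{(n-3)(n-5)}2<0$ for the twelve sets. For $\{2,3,5,6\}$ it is $\frac{(n-3)(n-4)(2n-13)}6-\frac{n-1}2$, which is negative for $n=7$ and positive for $n\geq8$. Now apply Theorem \ref{main}(i).
\end{proof}

\section{Further research}\label{s-5}

Theorem \ref{average} places no restriction on the cycle type. For $s\geq5$ the class $C(s)$ generates $H_s$, so $\mu_k(s)=\mu_0(s)<1$ for all $k<s$. Since $\rho_k(n)\geq\rho_0(n)=1-\frac{s}{n-1}$, we get $\mu_k(n)\leq\rho_k(n)$ whenever $n>s$ and $n\geq1+s/(1-\mu_0(s))$. Consequently, for every $m$ there is a least $N(m)>m$ with the following property: for $n\geq N(m)$, the identity
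\[
\lambda_2(S_n,T_k)=\max\Big\{\theta_k(T),\ \sum_{\tau\in T_k}\sgn(\tau)\Big\}\qquad(0\leq k<m)
\]
holds for all unions $T$ of nontrivial classes moving at most $m$ points.

We have $N(5)=7$. Indeed, for $n=6$ and $T=C^{(5)}$ the right-hand side is $0$ when $k=0$, whereas the character of the partition $(3,3)$ has degree $5$ and value $1$ on $T$, and gives the eigenvalue $24$.

\begin{prob}
Determine $N(m)$ for $m\geq6$.
\end{prob}

\end{document}
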